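\documentclass{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\var}{\operatorname{var}}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }

\begin{document}

\title{Solenoid Functions Beyond the H\"older Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pinto and Sullivan classified the expanding circle maps with H\"older derivative by the H\"older solutions of a functional equation on the $d$-adic integers. We remove the H\"older hypothesis. (i) We solve the equation: an explicit map identifies its positive continuous solutions with a Banach space. Every solution gives the asymptotic length ratios of a $C^1$ expanding map. (ii) A solution determines a unique length preserving map if its variations are $o(n^{-1/2})$, and this map is $C^1$ if they are summable. Both conditions are sharp. (iii) The smooth classification fails in the class $C^1$: each solution in a dense set is shared by a continuum of length preserving $C^1$ expanding maps. This disproves Jiang's symmetric rigidity conjecture.
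\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $a_1,a_2,\ldots$ be the ratios of the lengths of consecutive tiles in a tiling of a half-line. Joining the tiles in pairs gives a rescaled copy of the same tiling exactly when
\begin{equation}\label{two}
a_{2n}=a_n\,\frac{1+1/a_{2n-1}}{1+a_{2n+1}} .
\end{equation}
Pinto and Sullivan write $A(2)$ for the set of solutions that extend to positive H\"older functions on the $2$-adic integers. They proved \cite[Theorem 1]{PS} that $A(2)$ classifies, up to smooth conjugacy, the expanding circle maps of degree two with H\"older derivative. Their theorem leaves (\ref{two}) unsolved, and it stops short of the class $C^1$. This paper deals with both points, in every degree.

Fix $d\ge2$ and let $C$ be the set of $d$-adic integers. For a positive function $s$ on $C$ put
\[
g_s(da+i)=\frac{s(da+1)\cdots s(da+i)}{\sum_{j=0}^{d-1}s(da+1)\cdots s(da+j)}\qquad(a\in C,\ 0\le i<d),
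\]
empty products being $1$. A {\it solenoid function} is a positive continuous function $s$ satisfying the {\it matching condition} of \cite{PS},
\begin{equation}\label{match}
s(da)\,g_s(da-1)=s(a)\,g_s(da)\qquad(a\in C).
\end{equation}
For $d=2$ this is (\ref{two}). Let $\cS$ be the set of solenoid functions, with the uniform topology. We write $\var_n\varphi$ for the largest oscillation of $\varphi$ on a coset of $d^nC$. A {\it modulus} is a positive sequence $\omega_n$ decreasing to $0$ with $\omega_{n+1}/\omega_n\to1$.

By a {\it circle map} we mean a covering $f$ of $\R/\Z$ with lift $F(y)=H(dH^{-1}(y))$, where $H$ is an increasing homeomorphism of $\R$ with $H(0)=0$ and $H(y+1)=H(y)+1$. {\it The conjugacy} between two circle maps is $\tilde H\circ H^{-1}$. The length $\ell_n(k)$ of $F^{-n}[k,k+1]$ has period $d^n$ in $k$, so $\ell_n$ is a function on $C$. We say that $f$ {\it has the solenoid function} $s$ if $\ell_n(a)/\ell_n(a-1)\to s(a)>0$ uniformly on $C$.

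An increasing homeomorphism $h$ is {\it symmetric}, or (uaa), if
\begin{equation}\label{sym}
\sup_y\left|\log\frac{h(y+t)-h(y)}{h(y)-h(y-t)}\right|
\end{equation}
is bounded for $t>0$ and tends to $0$ with $t$. The map $f$ is {\it uniformly symmetric} if this holds for the maps $F^{-n}$ uniformly in $n$. It is {\it $C^1$ expanding} if $F$ is $C^1$ and $(F^n)'>1$ for some $n$.

Let $U=C\setminus dC$. For an integer $p\ge1$ and $s\in\cS$, define a function on $U$ by
\[
\Theta_ps\,(b)=
\begin{cases}
\log s(b)-\frac1{2d}\log s(a)&\text{if $b=da+i$ with $a\in d^pC$ and $0<|i|<d$,}\\
\log s(b)&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{T1}
The set $\cS$ is in one-to-one correspondence with each of the following.
\begin{itemize}
\item[A)] The Banach space $\cC(U)$ of all continuous real functions on $U$. For every $p\ge1$, the map $\Theta_p:\cS\to\cC(U)$ is a homeomorphism. The function $s$ is H\"older if and only if $\Theta_ps$ is. For every modulus, $\var_ns=O(\omega_n)$ if and only if $\var_n\Theta_ps=O(\omega_n)$.
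\item[B)] The set of symmetric conjugacy classes of uniformly symmetric $C^1$ expanding circle maps. Here a class corresponds to the solenoid function of its members.
\end{itemize}
In particular, every uniformly symmetric circle map is symmetrically conjugate to a $C^1$ expanding map.
\end{theorem}

Theorem \ref{T1} is proved in Section \ref{pT1}. For $d=2$ and $p=1$, part A) says that the numbers $a_{4n\pm1}^4/a_{2n}$ are free coordinates on $A(2)$. Taking them all equal to $t^4(1+t)/2$, for any $t>0$, gives the element of $A(2)$ generated by
\[
a_1=1,\qquad a_2=\frac2{1+t},\qquad a_{4n-1}=a_{4n+1}=t\,(a_{2n}/a_2)^{1/4}\quad(n\ge1)
\]
and (\ref{two}). The case $t=1$ is the one explicit element recorded in \cite{PS}.

Uniformly symmetric structures were studied by Sullivan \cite{S}. Their description by continuous scaling functions, and the constraints that such functions must satisfy, are developed in \cite{CJQ}, \cite{CGJ} and \cite{J1}. What Theorem \ref{T1} adds is a system of unconstrained coordinates and a $C^1$ representative in every class.

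An expanding map with H\"older derivative has a unique invariant probability density, which is positive and H\"older. Hence each smooth class contains exactly one map that preserves length, that is, Lebesgue measure. This puts the classification in a form that makes sense at every regularity. Let $\cM(s)$ be the set of length preserving circle maps with solenoid function $s$.

\begin{theorem}\label{T2}
For every $s\in\cS$, the set $\cM(s)$ is as described in Table 1.
\begin{center}
\medskip
\begin{tabular}{|c|c|}
\hline
Condition on $s$ & The set $\cM(s)$\\
\hline\hline
$s$ is H\"older & one map, expanding with H\"older derivative\\
\hline
$\sum\var_ns<\infty$ & one map, $C^1$ expanding\\
\hline
$\var_ns=o(n^{-1/2})$ & one map\\
\hline
none & at least one map\\
\hline
\end{tabular}

\medskip
Table 1.
\end{center}
The two middle lines are sharp:
\begin{itemize}
\item[(i)] For every modulus with $\sum\omega_n=\infty$, there is $s\in\cS$ with $\var_ns=O(\omega_n)$ such that no map in $\cM(s)$ is Lipschitz.
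\item[(ii)] There is $s\in\cS$ with $\var_ns=O(n^{-1/2})$ such that $\cM(s)$ contains two maps whose conjugacy is singular.
\end{itemize}
\end{theorem}

Theorem \ref{T2} is proved in Section \ref{pT2}. The first line of the table comes from \cite{PS}. The passage to $g$-measures and the last line go back to Jiang \cite{J1}. The third line rests on the uniqueness criterion of Johansson, \"Oberg and Pollicott \cite{JOP}. The examples (i) and (ii) must satisfy the matching condition, and we build them in the coordinates of Theorem \ref{T1}.

\subsection{Failure of rigidity in the class $C^1$}

One may still hope that the solenoid function separates those length preserving maps which are $C^1$. This would be the exact analogue of the theorem of Pinto and Sullivan at the endpoint of its range. It is false.

\begin{theorem}\label{T3}
For a dense set of $s\in\cS$, the set $\cM(s)$ contains a continuum of $C^1$ expanding maps. These maps are uniformly symmetric, and the conjugacy between any two of them is symmetric and bi-Lipschitz, but not $C^1$.
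\end{theorem}

Theorem \ref{T3} is proved in Section \ref{pT3}. The closest earlier construction is that of Quas \cite{Q}, who found length preserving $C^1$ expanding maps that are not ergodic. We do not know whether the functions $s$ in Theorem \ref{T3} can also satisfy $\var_ns=O(n^{-1/2})$.

Jiang conjectured that a symmetric conjugacy between two length preserving uniformly symmetric maps is the identity (see \cite[Conjecture 1]{AHJW}). Theorems \ref{T2}(ii) and \ref{T3} each disprove this. In the language of \cite{J2}, one potential can have several geometric Gibbs measures. A proof of the conjecture, for all maps of bounded geometry, is proposed in \cite[Theorem 1]{AHJW}, and our results contradict that theorem. Near the end of the argument in the version cited, a strict inequality $|h(J)|/|J|>D_1$ is carried over to a limiting interval $J=[b,\beta]$. Only the weak inequality follows, and the next step needs the strict one. Remark \ref{easy} gives a short separate counterexample to that theorem.

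\subsection{Notation}

We write $\|\cdot\|$ for the supremum norm, $\nabla\varphi(a)=\varphi(a)-\varphi(a-1)$, and $\gamma=1/(2d)$. The space of functions of period $d^n$, on $C$ or on $U$, is $P_n$. For $a\in C$, the vector $(x(da+i))_{0<|i|<d}$ is denoted by $x\at a$. It involves only values of $x$ on $U$. The sets $\{da+i:0<|i|<d\}$ with $a\in dC$ are pairwise disjoint.

\section{Grids and the matching condition}

\subsection{Grids of circle maps}

Here we read the regularity of a circle map from the lengths $\ell_n$.

A {\it grid} is a sequence of positive functions $\ell_n\in P_n$ with $\ell_0=1$ and $\ell_n(k)=\sum_{i=0}^{d-1}\ell_{n+1}(dk+i)$. We put
\[
x_n=\nabla\log\ell_n,\qquad q_n=\frac{\ell_{n+1}}{\ell_n},\qquad g_{n+1}(dk+i)=\frac{\ell_{n+1}(dk+i)}{\ell_n(k)} .
\]
Then $g_{n}$ is the function $g_s$ for $s=e^{x_n}$, and
\begin{equation}\label{xq}
x_{n+1}=x_n+\nabla\log q_n .
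\end{equation}
Let $Q_n$ be the step function on $\R$ equal to $q_n(k)$ on $[kd^{-n},(k+1)d^{-n})$, and let $W_n=(x_n,\log Q_n)$.

A grid is {\it bounded} if $\sup\|x_n\|<\infty$. In that case $c\le g_n\le1-c$ for some $c>0$. So $\ell_n\le(1-c)^n$, and the grid comes from a unique circle map, determined by $H((k+1)d^{-n})-H(kd^{-n})=\ell_n(k)$.

For $\xi=(\xi_i)_{0<|i|<d}$, define
\[
\Psi(\xi)=\log\sum_{j=0}^{d-1}e^{\xi_1+\cdots+\xi_j}-\log\sum_{j=0}^{d-1}e^{-\xi_{-1}-\cdots-\xi_{-j}} .
\]
The partial derivatives of $\Psi$ are positive with sum at most $2(d-1)$, and $\Psi(t,\ldots,t)=(d-1)t$. If $s=e^x$, then $\Psi(x\at a)=\log(g_s(da-1)/g_s(da))$. Thus every grid satisfies
\begin{equation}\label{step}
x_{n+1}(da)=x_n(a)-\Psi(x_{n+1}\at a),
\end{equation}
and the matching condition reads $x(da)=x(a)-\Psi(x\at a)$. In particular, if $x_n\to x$ uniformly, then $e^x\in\cS$.

The next lemma is essentially known (cf.\ \cite[Theorem 3]{PS} and \cite{J1}).

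\begin{lemma}\label{Lsym}
The conjugacy between two circle maps with bounded grids is symmetric if and only if $\|\tilde x_n-x_n\|\to0$. A circle map is uniformly symmetric if and only if it has a solenoid function.
\end{lemma}

\pf A uniformly symmetric map has a bounded grid, by (\ref{sym}) with $t=1$. For a bounded grid, $H$ is quasisymmetric \cite[Theorem 3]{PS}. Hence (\ref{sym}) is bounded for $h=\tilde H\circ H^{-1}$, and uniformly bounded for the maps $h=F^{-m}$. These maps change the logarithms of the ratios of adjacent intervals of level $n$ by $\tilde x_n-x_n$ and $x_{n+m}-x_n$ respectively. So it suffices to show, uniformly over any family of maps $h$, that this change tends to $0$ as $n\to\infty$ if and only if (\ref{sym}) tends to $0$ with $t$.

Suppose that (\ref{sym}) tends to $0$. Restrict $h$ to two adjacent intervals of level $n$ and rescale it to a homeomorphism of $[0,1]$. As $n\to\infty$, these homeomorphisms tend to the identity at every dyadic rational, hence uniformly. This gives one implication.

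For the other, take the largest $n$ such that two adjacent intervals of level $n$ cover $[y-t,y+t]$. Their lengths are comparable with $t$. They consist of $2d^e$ intervals of level $n+e$, each of length $O((1-c)^et)$. For fixed $e$, the mean slopes of $h$ on these intervals agree up to a factor that tends to $1$ as $t\to0$. Let $t\to0$ and then $e\to\infty$. \qed

\begin{lemma}\label{LC1}
If $W_n$ converges uniformly, then the grid comes from a $C^1$ expanding map. This is the case if $\sum\|x_{n+1}-x_n\|<\infty$.
\end{lemma}

\pf By (\ref{xq}), the jumps of $\log Q_n$ tend to $0$ uniformly, so $Q=\lim Q_n$ is positive and continuous. The function $Q_n\circ H^{-1}$ is the derivative of the piecewise affine interpolation of $F^{-1}$ at the points of level $n$. Therefore $(F^{-1})'=Q\circ H^{-1}$. For $y\in[k,k+1)$ we have
\[
(F^{-n})'(H(y))=\prod_{j<n}Q(yd^{-j}),\qquad \ell_n(k)=\prod_{j<n}Q_j(yd^{-j}).
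\]
Hence $(F^{-n})'\le e^{o(n)}(1-c)^n$, and the map is expanding.

Finally, $q_n(k)$ is a weighted mean of the numbers $q_{n+1}(dk+i)$, $0\le i<d$. By (\ref{xq}), this gives $\|\log Q_{n+1}-\log Q_n\|\le(d-1)\|x_{n+2}-x_{n+1}\|$. \qed

\subsection{The subdivision operator}

We now turn the matching condition into a fixed point equation for a contraction. The idea of subdividing an interval according to the sizes of its neighbours is borrowed from interpolatory subdivision schemes \cite{D}.

Fix $p\ge1$. For $x\in\cC(C)$, define $Lx\in\cC(U)$ by $Lx(da+i)=\gamma x(a)$ for $a\in d^pC$ and $0<|i|<d$, and $Lx=0$ elsewhere. For $\theta\in\cC(U)$, define the {\it subdivision operator} $R_\theta$ and the linear operators $A_x$ on $\cC(C)$ by
\begin{align*}
R_\theta x&=\theta+Lx\ \text{ on }U, & R_\theta x\,(da)&=x(a)-\Psi\big((\theta+Lx)\at a\big),\\
A_xy&=Ly\ \text{ on }U, & A_xy\,(da)&=y(a)-D\Psi(x\at a)\cdot(Ly)\at a .
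\end{align*}
Then $R_\theta x=x$ if and only if $e^x\in\cS$ and $\Theta_pe^x=\theta$. The derivative of $R_\theta$ at $x$ is $A_{R_\theta x}$.

Since $(2d-1)\gamma<1$, we can choose weights with
\[
\gamma<w_0,\qquad w_0+2(d-1)\gamma<w_1<\cdots<w_p=1 .
\]
Let $w(a)=w_j$, where $j\le p$ is the largest index with $a\in d^jC$. The norm $\|x\|_*=\|x/w\|$ satisfies $\|x\|\le\|x\|_*\le2d\|x\|$.

\begin{lemma}\label{Lcon}
\begin{itemize}
\item[(i)] For every $B$ there is $\rho<1$ such that $\|A_xy\|_*\le\rho\|y\|_*$ whenever $\|x\|\le B$.
\item[(ii)] For every $T$ there are a closed $\|\cdot\|_*$-ball $\mathcal B$ about $0$ and constants $\rho<1$ and $c_0$ with the following property. If $\|\theta\|,\|\theta'\|\le T$, then $R_\theta\mathcal B\subset\mathcal B$, every fixed point of $R_\theta$ lies in $\mathcal B$, and
\begin{equation}\label{con}
\|R_\theta x-R_{\theta'}x'\|_*\le\rho\|x-x'\|_*+c_0\|\theta-\theta'\|\qquad(x,x'\in\mathcal B).
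\end{equation}
\end{itemize}
\end{lemma}

\pf Let $y'$ be either $A_xy$ or $R_0y$. In both cases $y'=Ly$ on $U$ and
\[
y'(da)=y(a)-\sum_i\lambda_i\,Ly(da+i),\qquad\lambda_i\ge0,\quad\lambda\le\sum_i\lambda_i\le2(d-1),
\]
with coefficients depending on $a$. For $A_x$, the constant $\lambda>0$ depends only on $B$ and $d$. For $R_0$, we can take $\sum\lambda_i=\lambda=d-1$, because $\Psi(\xi)/(d-1)$ lies between $\min\xi_i$ and $\max\xi_i$. It follows that $|y'(b)|/\|y\|_*$ is at most
\[
\begin{array}{ll}
\gamma<w_0&\text{if }b\in U,\\
w_0+2(d-1)\gamma<w_1&\text{if }b\in dU,\\
w_j<w_{j+1}&\text{if }b\in d^{j+1}U,\ 1\le j<p,\\
1-\gamma\lambda<w_p&\text{if }b\in d^{p+1}C.
\end{array}
\]
Indeed, for $b=da$, all the values $Ly(da+i)$ vanish in the third case, and all equal $\gamma y(a)$ in the fourth. This proves (i). It also gives $\|R_0y\|_*\le\rho_0\|y\|_*$ for all $y$, with a fixed $\rho_0<1$.

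Since $D\Psi$ is bounded, $\|R_\theta x-R_{\theta'}x\|_*\le c_0\|\theta-\theta'\|$ for all $x$. So the ball $\mathcal B$ of radius $c_0T/(1-\rho_0)$ is invariant and contains all fixed points. Now (\ref{con}) follows from (i) and the mean value inequality. \qed

\begin{lemma}\label{Lseq}
Let $\theta_n\in P_n$, $n>p$, be a bounded sequence of functions on $U$. Put $x_n=0$ for $n\le p$ and $x_n=R_{\theta_n}x_{n-1}$ for $n>p$. Then $x_n\in P_n$, and there is a bounded grid with $\nabla\log\ell_n=x_n$.
\end{lemma}

\pf Periodicity follows by induction, since $d^pC$ is invariant under translation by $d^{n-1}$ for $n>p$. The sequence is bounded by Lemma \ref{Lcon}. Given $\ell_n$, divide each $\ell_n(k)$ into $d$ parts with consecutive ratios $e^{x_{n+1}(dk+i)}$, $0<i<d$. Then $\nabla\log\ell_{n+1}=x_{n+1}$ on $U$, and by (\ref{step}) also on $dC$. \qed

\subsection{Proof of Theorem \ref{T1}}\label{pT1}

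By Lemma \ref{Lcon}, each $R_\theta$ has exactly one fixed point $x$, and $x$ is a bounded Lipschitz function of $\theta$ on bounded sets. Hence $\Theta_p$ is a homeomorphism.

For $n>p$ we have $\var_n\theta\le2\var_{n-1}x$. For the opposite estimate, let $\theta^{[n]}\in P_n$ agree with $\theta$ at the integers of $U$ between $0$ and $d^n$. Apply Lemma \ref{Lseq} with $\theta_n=\theta^{[n]}$. By (\ref{con}), $\|x_n-x\|_*\le\rho\|x_{n-1}-x\|_*+c_0\var_n\theta$. Therefore
\[
\var_nx\le2\|x_n-x\|=O\Big(\rho^n+\sum_{j=1}^n\rho^{n-j}\var_j\theta\Big).
\]
The right side is exponentially small if $\theta$ is H\"older, and it is $O(\omega_n)$ if $\var_n\theta=O(\omega_n)$. This proves A).

To prove B), we change the approximation only rarely. (A similar telescoping is used for potentials in \cite{Cu}.) Choose $p<n_1<n_2<\cdots$ with $\var_{n_j}\theta\le2^{-j}$. Apply Lemma \ref{Lseq} with $\theta_n=\theta^{[n_j]}$ for $n_j\le n<n_{j+1}$, and $\theta_n=0$ for $n<n_1$. Then $\theta_n\to\theta$ and $\sum\|\theta_{n+1}-\theta_n\|<\infty$. By (\ref{con}),
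\[
\|x_{n+1}-x_n\|_*\le\rho\|x_n-x_{n-1}\|_*+c_0\|\theta_{n+1}-\theta_n\| .
\]
So $\sum\|x_{n+1}-x_n\|<\infty$, and $x_n$ tends to the fixed point $x$. By Lemma \ref{LC1}, $e^x$ is the solenoid function of a $C^1$ expanding map. The remaining assertions follow from Lemma \ref{Lsym}. \qed

\section{Length preserving maps}

\subsection{Invariant grids and $g$-measures}

We identify $\cM(s)$ with a set of measures on $C$, and we show that most of the function $g_s$ can be prescribed at will.

A circle map preserves length if and only if its grid is {\it invariant}, meaning that
\begin{equation}\label{inv}
\ell_n(k)=\sum_{j=0}^{d-1}\ell_{n+1}(k+jd^n),\quad\text{or equivalently}\quad\sum_{j=0}^{d-1}q_n(k+jd^n)=1 .
\end{equation}
Let $g$ be a positive continuous function on $C$ with $\sum_{i=0}^{d-1}g(da+i)=1$. Define an operator $T_g$ on probability measures by
\[
T_g\nu\,(dE+i)=\int_Eg(da+i)\,d\nu(a)\qquad(E\subset C,\ 0\le i<d).
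\]
Its fixed points are the {\it $g$-measures}. One exists by the Schauder--Tychonoff theorem. It is unique if $\var_n\log g=o(n^{-1/2})$, by \cite{JOP} or \cite[Theorem 1]{BCJO}.

\begin{lemma}\label{Lg}
Let $s=e^x\in\cS$. The formula $\nu(k+d^nC)=\ell_n(k)$ gives a bijection between $\cM(s)$ and the set of $g_s$-measures. Every map in $\cM(s)$ satisfies $\|x_n-x\|\le\var_nx$.
\end{lemma}

\pf Write $g=g_s$. For a map in $\cM(s)$, the formula defines a measure, by (\ref{inv}). If $E$ is a union of cosets of $d^nC$, then $\nu(dE+i)=\int_Eg_{n+1}(da+i)\,d\nu$. Since $g_n\to g$ uniformly, $T_g\nu=\nu$.

Conversely, a $g$-measure $\nu$ defines an invariant grid with $(\min g)^n\le\ell_n\le(\max g)^n$. In particular $\nu$ has no atoms. Put $\nu'(E)=\int_{E-1}s(a+1)\,d\nu(a)$. Since $s(b)g(b-1)=g(b)$ for $b\in U$, we have $\nu'=\nu$ on $U$. By (\ref{match}),
\[
\nu'(dE)=\int_{E-1}s(da+d)\,g(da+d-1)\,d\nu(a)=\int_Eg(da)\,d\nu'(a).
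\]
The measure $\nu$ satisfies the same relation, so by induction $\nu'=\nu$ on every $d^jU$. These sets cover $C\setminus\{0\}$, and therefore $\nu'=\nu$. Thus $\ell_n(k)/\ell_n(k-1)$ is an average of $s$ over $k+d^nC$. This gives the estimate, and shows that the grid comes from a map in $\cM(s)$. \qed

\begin{lemma}\label{Lfree}
To each continuous $\beta:C\to[0,\gamma]$ one can assign $s^\beta\in\cS$, continuously in $\beta$, so that $g^\beta=g_{s^\beta}$ satisfies
\begin{equation}\label{free}
g^\beta(da)=\tfrac1d+\beta(a),\qquad g^\beta(da+1)=\tfrac1d-\beta(a),\qquad g^\beta(da+i)=\tfrac1d\quad(1<i<d)
\end{equation}
whenever $a\not\equiv0,-1\pmod{d^3}$. Moreover $g^\beta\ge c$ for a constant $c>0$ depending only on $d$, and $\var_n\beta=O(\omega_n)$ implies $\var_ns^\beta=O(\omega_n)$ for every modulus.
\end{lemma}

\pf Define $\pi$ on all of $C$ by the right sides of (\ref{free}), and let $s^\beta=\Theta_3^{-1}(\nabla\log\pi|_U)$. If $a\not\equiv0,-1\pmod{d^3}$, then $s^\beta(da+i)=\pi(da+i)/\pi(da+i-1)$ for $0<i<d$, which gives (\ref{free}). The rest follows from Lemma \ref{Lcon}(ii) and Theorem \ref{T1}. \qed

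\subsection{A solenoid function of critical modulus}

We construct the example for Theorem \ref{T2}(ii). As in the examples of several $g$-measures due to Bramson and Kalikow \cite{BK} and to Berger, Hoffman and Sidoravicius \cite{BHS}, information passes from long blocks of digits to shorter ones. Here the rule that passes it is found by a fixed point argument.

For two probability measures $\nu^\pm$ on $C$, let $r(E)=\sqrt{\nu^+(E)\nu^-(E)}$ and $Z_n=\sum_Er(E)$, where $E$ runs over the cosets of $d^nC$. The sequence $Z_n$ is nonincreasing and $Z_0=1$.

\begin{lemma}\label{Lcrit}
There are a function $\beta:C\to[0,\gamma]$ with $\var_n\beta=O(n^{-1/2})$ and two $g^\beta$-measures $\nu^\pm$ with $Z_n\to0$.
\end{lemma}

\pf Let $c$ be as in Lemma \ref{Lfree} and let $\tau=c^6/144$. For $j\ge0$ put $\epsilon_j=2^{-j-1}\gamma$ and $m_j=4^jm_0$, where the integer $m_0\ge3$ is so large that $\exp(-3c^6\epsilon_0^2m_0/32)\le\tau/2$. Let $\Gamma_j$ be the coset of $1$, $2$ or $3$ modulo $d^3$, according as $j\equiv0$, $1$ or $2\pmod3$. Formula (\ref{free}) holds for $a\in\Gamma_j$.

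\medskip\noindent{\it First part: a truncated problem.}
Let $\mathcal K$ be the compact convex set of probability measures that give mass at least $c^n$ to each coset of $d^nC$, for all $n$. For $(\nu^+,\nu^-)\in\mathcal K^2$, define
\[
\Lambda_n(a)=\frac{\nu^+(a+d^nC)}{\nu^-(a+d^nC)},\qquad u_j=\frac{\Lambda_{m_{j+3}}}{\Lambda_{m_{j+3}}+\Lambda_{m_j}}\in P_{m_{j+3}} .
\]
Fix $J$. Put $u_j^\pm=u_j$ for $j<J$, and $u_j^+=1$, $u_j^-=0$ for $j\ge J$. Let $\beta^\pm=\sum_j\epsilon_j1_{\Gamma_j}u_j^\pm$ and $g^\pm=g^{\beta^\pm}$. The map $(\nu^+,\nu^-)\mapsto(T_{g^+}\nu^+,T_{g^-}\nu^-)$ is a weakly continuous self-map of $\mathcal K^2$. By the Schauder--Tychonoff theorem it has a fixed point. We take $(\nu^+,\nu^-)$ to be this point and write $z_j=Z_{m_j}$.

\medskip\noindent{\it Second part: a recursive inequality.}
Put $e_j=\sqrt{z_jz_{j+3}}$ for $j<J$ and $e_j=0$ for $j\ge J$. We claim that
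\begin{equation}\label{rec}
z_{j+1}\le\max\{\tau z_j/2,\ 6c^{-3}e_j\}.
\end{equation}
Let $m_j\le n<m_{j+1}$. Let $E$ run over the cosets of $d^nC$, and let $[\,\cdot\,]_E^\pm$ denote the mean over $E$ for $\nu^\pm$. We have $1-u_j\le(\Lambda_{m_j}/\Lambda_{m_{j+3}})^{1/4}$. So for $j<J$ the Cauchy--Schwarz inequality gives
\[
\sum_Er(E)[1-u_j^+]_E^+=\int\Lambda_n^{-1/2}(1-u_j)\,d\nu^+
\le\Big(\int\Lambda_n^{-1}\Lambda_{m_j}^{1/2}d\nu^+\Big)^{1/2}\Big(\int\Lambda_{m_{j+3}}^{-1/2}d\nu^+\Big)^{1/2}=e_j .
\]
Here the first integral on the right equals $\int\Lambda_{m_j}^{1/2}d\nu^-=z_j$, because $m_j\le n$. By symmetry, $\sum_Er(E)[u_j^-]_E^-\le e_j$. Both bounds are trivial for $j\ge J$.

For $E\subset\Gamma_j$, formula (\ref{free}) gives
\[
\Delta(E):=\frac{\nu^+(dE)}{\nu^+(E)}-\frac{\nu^-(dE)}{\nu^-(E)}=\sum_{i\equiv j\ (\mathrm{mod}\ 3)}\epsilon_i\big([u_i^+]_E^+-[u_i^-]_E^-\big).
\]
A term with $i\le j-3$ vanishes if $i<J$, since $u_i$ is then constant on $E$, and it is positive if $i\ge J$. The terms with $i\ge j+3$ add up to at least $-\epsilon_j/7$. Also $\sum_{E\subset\Gamma_j}r(E)\ge c^3Z_{n-3}\ge c^3Z_n$, since $g^\pm\ge c$. In proving (\ref{rec}) we may assume that $6c^{-3}e_j<z_{j+1}\le Z_n$. Then
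\[
\sum_{E\subset\Gamma_j}r(E)\Delta(E)\ge\epsilon_j\big(\tfrac67c^3Z_n-2e_j\big)\ge\tfrac12\epsilon_jc^3Z_n .
\]
Two probability vectors satisfy $1-\sum_i\sqrt{p_ip_i'}\ge(p_0-p_0')^2/8$. Apply this to the vectors $(\nu^\pm(dE+i)/\nu^\pm(E))_i$ and use the Cauchy--Schwarz inequality again. We get
\[
Z_n-Z_{n+1}\ge\frac18\sum_{E\subset\Gamma_j}r(E)\Delta(E)^2\ge\frac{c^6\epsilon_j^2}{32}Z_n .
\]
There are $3m_j$ values of $n$, and $\epsilon_j^2m_j=\epsilon_0^2m_0$. Hence $z_{j+1}\le\tau z_j/2$, which proves (\ref{rec}).

\medskip\noindent{\it Third part: removing the truncation.}
The number $X=\sup_jz_j\tau^{-j}$ is finite, by (\ref{rec}) for $j\ge J$. Since $6c^{-3}\sqrt\tau=1/2$, inequality (\ref{rec}) gives $z_{j+1}\tau^{-j-1}\le X/2$ for every $j$. So $X=z_0\le1$, and $z_j\le\tau^j$ whatever the value of $J$.

Let $J\to\infty$ along a sequence for which the fixed points converge to a pair $(\nu^+,\nu^-)\in\mathcal K^2$. Each $u_j$ converges uniformly. Hence $\beta^+$ and $\beta^-$ converge uniformly to the same function $\beta=\sum_j\epsilon_j1_{\Gamma_j}u_j$. Both limit measures are $g^\beta$-measures, and $Z_{m_j}\le\tau^j$. Finally,
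\[
\var_n\beta\le\sum_{j:\ m_{j+3}>n}\epsilon_j=O(n^{-1/2}).
\]
\qed

\subsection{Proof of Theorem \ref{T2}}\label{pT2}

Since $\var_n\log g_s=O(\var_ns)$, the last two lines of Table 1 follow from Lemma \ref{Lg} and the facts about $g$-measures recalled before it. If $\sum\var_ns<\infty$, then $\var_ns=o(1/n)$ by monotonicity, so there is only one map. It is $C^1$ expanding by Lemmas \ref{Lg} and \ref{LC1}. If $s$ is H\"older, this map is the length preserving representative of the smooth class given by \cite{PS}.

Statement (ii) follows from Lemmas \ref{Lg}, \ref{Lfree} and \ref{Lcrit}. The two grids satisfy $\sum_{0\le k<d^n}\sqrt{\ell_n^+(k)\ell_n^-(k)}\to0$, so their conjugacy is singular.

For (i), let $k_n=1+d^2+\cdots+d^{2n-2}$, and consider the pairwise disjoint cosets
\[
E_n=k_n+d^{2n+2}C,\qquad E_n'=E_n+d^{2n+1}\qquad(n\ge2).
\]
We have $E_{n+1}=d(dE_n)+1$ and $E'_{n+1}=d(dE'_n)+1$. No point of $E_n$, $E_n'$, $dE_n$ or $dE_n'$ is congruent to $0$ or $-1$ modulo $d^3$. Normalize the modulus so that $\omega_n\le\gamma$. Put $\beta=\omega_{2n+2}$ on $E_n$ and $\beta=0$ elsewhere, so that $\var_n\beta\le\omega_n$. By (\ref{free}), every $g^\beta$-measure satisfies
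\[
\frac{\nu(E_{n+1})}{\nu(E'_{n+1})}=(1+d\,\omega_{2n+2})\frac{\nu(E_n)}{\nu(E_n')},
\]
so these ratios tend to infinity. Let $f\in\cM(s^\beta)$, and let $I$ and $I'$ be its intervals of level $2n+2$ corresponding to $E_n$ and $E_n'$. They have the same image under $f$, and $|f(I)|\ge|I|$ by (\ref{inv}). Hence $|f(I')|/|I'|\to\infty$. \qed

\section{Deformations of invariant grids}

The proof of Theorem \ref{T3} alternates two operations on a path of invariant grids: adding levels, and averaging along the path. Each round makes the deep ratios less dependent on the parameter while hardly moving the first levels. Throughout this section $p=1$, and a grid {\it of depth} $n$ consists of $\ell_0,\ldots,\ell_n$ only.

\subsection{Averages of grids}\label{avg}

The conditions defining an invariant grid are linear. So if the $\ell^t$ are invariant grids and $\kappa$ is a probability density, then $\tilde\ell_n=\int\ell_n^t\,\kappa(t)\,dt$ is an invariant grid. The numbers $e^{\tilde x_n(k)}$ and $\tilde q_n(k)$ are the means of $e^{x_n^t(k)}$ and $q_n^t(k)$ for the probability densities in $t$ proportional to
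\begin{equation}\label{post}
\ell_n^t(k-1)\kappa(t)\qquad\text{and}\qquad\ell_n^t(k)\kappa(t)
\end{equation}
respectively. In particular, each value of $\tilde W_n$ lies between the extremes of the corresponding values of $W_n^t$.

We use the following standard fact: a probability density $e^{-V}$ on a compact interval, with $V''\ge\lambda>0$, has variance at most $1/\lambda$. Indeed, if $t_0$ minimizes $V$, then integration by parts gives $\lambda\int(t-t_0)^2e^{-V}\le\int(t-t_0)V'e^{-V}\le1$.

\begin{remark}\label{easy}
One average already contradicts \cite[Theorem 1]{AHJW}. Take $d=3$ and $\ell_n^t(k)=t^N((1-t)/2)^{n-N}$, where $N$ counts the ones among the $n$ ternary digits of $k$ modulo $3^n$. From $k-1$ to $k$, the number $N$ changes by at most one. Averaging over $t\in[1/4,1/2]$ with the densities $4$ and $32t/3$ therefore gives two bounded invariant grids. They are distinct, since $\ell_1(1)$ is $3/8$ for one and $7/18$ for the other. Their quotient is $8/3$ times the mean of $t$ for the density proportional to $t^N(1-t)^{n-N}$. This density has variance at most $1/n$. Changing $N$ by one multiplies it by a factor bounded above and below, and so moves the mean by $O(n^{-1/2})$. By Lemma \ref{Lsym}, the conjugacy is symmetric.
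\end{remark}

\subsection{Adding a level}\label{add}

Consider an invariant grid of depth $n+1$, with $n\ge1$. Call $\eta\in P_{n+2}$ {\it admissible} if
\begin{equation}\label{adm}
\sum_{i=0}^{d-1}g_{n+1}(dk+i)\,\eta(dk+i)=0\qquad\text{and}\qquad\sum_{j=0}^{d-1}\eta(b+jd^{n+1})=0
\end{equation}
for all $k$ and $b$. Put $q_{n+1}(dk+i)=q_n(k)+\eta(dk+i)$ and $\ell_{n+2}=q_{n+1}\ell_{n+1}$. If $q_{n+1}>0$, this is an invariant grid of depth $n+2$: the first condition gives $\sum_i\ell_{n+2}(dk+i)=\ell_{n+1}(k)$, and the second gives (\ref{inv}).

Let $z\in P_{n+2}$ be a function on $U$ satisfying the second condition in (\ref{adm}). Exactly one $\eta$ satisfies the first condition and has $\nabla\eta=z$ on $U$. It is linear in $z$, with coefficients of period $d^{n+1}$, so it is admissible. Also $\|\eta\|\le d\|z\|$. Solving for $\eta(da)$ and $\eta(da-1)$ gives
\begin{equation}\label{jump}
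\nabla q_{n+1}=z\ \text{ on }U,\qquad\nabla q_{n+1}(da)=\nabla q_n(a)-D\Psi(x_{n+1}\at a)\cdot z\at a .
\end{equation}
We need three admissible functions. In the first two, the condition on $z$ holds because $\sum_j\nabla q_n(a+jd^n)=0$.

\begin{itemize}
\item[(a)] {\it Smoothing.} Take $z=L\nabla q_n$. By (\ref{jump}), $\nabla q_{n+1}=A_{x_{n+1}}\nabla q_n$.

\item[(b)] {\it Sealing.} Take $z(da+i)=\nabla q_n(a)/\sum_j\partial_j\Psi(x_{n+1}\at a)$ for $a\in dC$ and $0<|i|<d$, and $z=0$ elsewhere. By (\ref{jump}), $\nabla q_{n+1}=0$ on $d^2C$.

\item[(c)] {\it Marking.} Let $\alpha:\R\to\R$ have period $d$, with $\alpha=1-d$ on $[1/d,1+1/d)$ and $\alpha=1$ on the rest of a period. Let $i(k)=d-1$ if $d$ divides $k$, and $i(k)=0$ otherwise. For an integer $b=dk+i$ with $0\le i<d$, put
\[
\psi(b)=\alpha(bd^{-n-1})\left(1-\frac{1_{\{i=i(k)\}}}{g_{n+1}(b)}\right).
\]
The first factor does not depend on $i$, and $\sum_{j=0}^{d-1}\alpha(y+j)=0$. Hence $\psi$ is admissible. The second factor equals $1$ at $b$ and at $b-1$ whenever $d^2$ divides $b$. Finally, $|\psi|$ is bounded above and away from $0$ in terms of $\|x_{n+1}\|$ and $d$.
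\end{itemize}

\subsection{Flat families}

Let $\ell^t$, $0\le t\le1$, be invariant grids of depth $m+1\ge2$ that depend smoothly on $t$. We call this family {\it $\delta$-flat} if, for all $t$,
\[
\|\nabla q_m^t\|\le\delta,\qquad\|\partial_t^ix_m^t\|\le\delta^5,\qquad\|\partial_t^iq_m^t\|\le\delta^5\qquad(i=1,2).
\]
No bound is placed on the variation of the earlier levels.

\begin{lemma}\label{Lflat}
For every $B$ there are $\delta_*>0$ and $c_1$ with the following property. Let $0<\delta\le\delta_*$, and let $\ell^t$ be a $\delta$-flat family of depth $m+1$ with $\|W_m^t\|\le B$. Then there is a $\delta/2$-flat family $\tilde\ell^t$, of some depth $M+1>m+1$, such that
\begin{itemize}
\item[(i)] $\sup_t\max_{n\le m}\|\tilde W_n^t-W_n^t\|$ is less than any number prescribed in advance;
\item[(ii)] $\|\tilde W_n^t-W_m^0\|\le c_1\delta$ for all $t$ and all $m\le n\le M$;
\item[(iii)] $\tilde\ell^0\ne\tilde\ell^1$.
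\end{itemize}
\end{lemma}

\pf The implied constants depend only on $B$ and $d$, and in particular not on $m$.

\medskip\noindent{\it First part: a bounded number of new levels.}
Apply to each grid $r$ smoothing steps and then one sealing step. Put $N=m+r+1$ and call the last function obtained $q^*$, in place of $q_N$. While the norms of the $W_n$ stay below $B+1$, Lemma \ref{Lcon}(i) gives $\|\nabla q^*\|=O(\rho^r\delta)$. Fix $r$, depending only on $B$ and $d$, so that
\begin{equation}\label{quarter}
\|\nabla q^*\|\le\delta/4 .
\end{equation}
By (\ref{xq}), each step changes $W_n$ by $O(\delta)$. So if $\delta_*$ is small, the bound $B+1$ and positivity do persist.

Now add a marking to the last step, by setting
\[
q_N^t=q^{*,t}+\delta^2t\,\psi^t .
\]
Each value of $q^{*,t}$ and of $\psi^t$ is obtained from values of $x_m^t$ and $q_m^t$ by a bounded number of smooth operations, whose arguments stay in fixed compact subsets of their domains. So the first two $t$-derivatives of these values are $O(\delta^5)$. Consequently
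\begin{equation}\label{conc}
\partial_tq_N^t=\delta^2\psi^t+O(\delta^5),\qquad\partial_t^2\log q_N^t=-\delta^4(\psi^t/q_N^t)^2+O(\delta^5)\le-\sigma
\end{equation}
for some $\sigma>0$, provided $\delta_*$ is small. In particular $q_N^1\ne q_N^0$.

\medskip\noindent{\it Second part: all further levels.}
Continue with $\eta=0$, so that $Q_n^t=Q_N^t$ for $n\ge N$. By (b) and (c), every jump of $Q_N^t$ is at a point $jd^{-e}$, where $j$ is an integer not divisible by $d$ and $e\in\{1,N-1,N\}$. For a fixed integer $k$, at most three of the points $kd^{-n}$ have this form. For $n\ge N$, the difference $x_{n+1}^t(k)-x_n^t(k)$ is the jump of $\log Q_N^t$ at $kd^{-n}$, which is $O(\delta)$. Therefore
\begin{equation}\label{near}
\|W_n^t-W_m^0\|=O(\delta)\qquad\text{for all $t$ and all }n\ge m .
\end{equation}
Moreover, $\log\ell_M^t(k)=\log\ell_N^t(k)+\sum_{n=N}^{M-1}\log Q_N^t(kd^{-n})$. By (\ref{conc}),
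\begin{equation}\label{infty}
\partial_t^2\log\ell_M^t(k)\to-\infty\quad\text{as }M\to\infty,\text{ uniformly in $t$ and $k$.}
\end{equation}

\medskip\noindent{\it Third part: averaging.}
For $0\le u\le1$, let $\kappa_u$ be the probability density on $[0,1]$ proportional to $e^{-K(t-u)^2}$. Put $\tilde\ell_n^u=\int\ell_n^t\,\kappa_u(t)\,dt$. As $K\to\infty$, we have $\tilde\ell_n^u\to\ell_n^u$ uniformly in $u$, for each $n\le N+1$. Fix $K$ so large that (i) holds and $\tilde q_N^0\ne\tilde q_N^1$. For every $M>N$, statement (iii) holds, and (ii) follows from (\ref{near}) and Section \ref{avg}.

It remains to choose $M$ so that the new family is $\delta/2$-flat. By (\ref{conc}), $\|Q_N^t-Q_N^0\|=O(\delta^2)$, and so $\|\tilde Q_M^u-Q_N^0\|=O(\delta^2)$. With (\ref{quarter}), this gives $\|\nabla\tilde q_M^u\|\le\delta/4+O(\delta^2)\le\delta/2$.

Let $\varphi(t)$ be $e^{x_M^t(k)}$ or $q_M^t(k)$. Let $\mathbb E_u$ denote the mean for the corresponding density in (\ref{post}), with $n=M$ and $\kappa=\kappa_u$. Differentiation gives
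\begin{align*}
\partial_u\mathbb E_u\varphi&=2K\,\mathbb E_u\big[(\varphi-\mathbb E_u\varphi)(t-\mathbb E_ut)\big],\\
\partial_u^2\mathbb E_u\varphi&=4K^2\,\mathbb E_u\big[(\varphi-\mathbb E_u\varphi)(t-\mathbb E_ut)^2\big].
\end{align*}
By (\ref{near}), $\varphi$ is bounded above and away from $0$, independently of $M$. By (\ref{infty}), the variance of $t$ tends to $0$ as $M\to\infty$, uniformly in $u$ and $k$. So the first two $u$-derivatives of $\tilde x_M^u$ and $\tilde q_M^u$ tend to $0$ uniformly. Take $M$ so large that they are at most $(\delta/2)^5$. \qed

\subsection{Proof of Theorem \ref{T3}}\label{pT3}

By Theorem \ref{T1}, the H\"older solenoid functions are dense in $\cS$. Let $s_0$ be one of them. By Lemmas \ref{Lg} and \ref{LC1}, the sequence $W_n$ of the map in $\cM(s_0)$ converges uniformly. Put $B=1+\sup\|W_n\|$, and take $0<\delta\le\delta_*$ with $2c_1\delta\le1$. Choose $m_0\ge1$ with $\|\nabla q_{m_0}\|\le\delta$ and $\|x_{m_0}-\log s_0\|\le\delta$. Cut at depth $m_0+1$, this grid forms a constant family, which is $\delta$-flat.

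Apply Lemma \ref{Lflat} repeatedly, with $\delta_j=2^{-j}\delta$. The $j$th family is $\delta_j$-flat, and has some depth $m_j+1$. Let $V_j$ be its value of $W_{m_j}^0$. By (ii), the bound $B$ persists and $\|V_{j+1}-V_j\|\le c_1\delta_j$. So $V_j$ converges uniformly to a limit $V$.

By (iii), the number $D=\max_{n\le m_1}\|W_n^0-W_n^1\|$ is positive in the family with $j=1$. In passing from family $j\ge1$ to family $j+1$, we prescribe in (i) the error $2^{-j}\min\{\delta,D/3\}$. Then every level converges as $j\to\infty$, and at $t=0$ and $t=1$ we obtain two distinct invariant grids $\ell^0$ and $\ell^1$. These satisfy
\[
\|W_n^t-V_j\|\le(c_1+1)\delta_j\qquad(m_j\le n\le m_{j+1},\ t=0,1).
\]
So both sequences $W_n^t$ converge uniformly to $V$. The first component of $V$ is $\log s$ for some $s\in\cS$, and $\|\log s-\log s_0\|\le(2c_1+1)\delta$. As $\delta$ is arbitrarily small, the functions $s$ obtained in this way are dense.

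The grids $(1-\lambda)\ell^0+\lambda\ell^1$, $0<\lambda<1$, are distinct and invariant. As in Section \ref{avg}, their sequences $W_n$ also converge to $V$. By Lemma \ref{LC1}, they come from $C^1$ expanding maps in $\cM(s)$. By Lemma \ref{Lsym}, these maps are uniformly symmetric and their conjugacies are symmetric. The quotient of any two of the grids is bounded, so the conjugacies are bi-Lipschitz.

Suppose that the conjugacy $h$ from one of these maps, $f$, to another is $C^1$. Both maps preserve length, so $h'(y)=\sum_{f(z)=y}h'(z)/f'(z)$, and the weights $1/f'(z)$ add up to $1$. Hence the set where $h'$ is maximal contains all its preimages under $f$, and is dense. Thus $h'$ is constant and $h$ is the identity, a contradiction. \qed

\end{document}
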